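\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}

\newcommand{\NP}{\mathbf{N}_{\mathcal P}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\defeq}{\vcentcolon=}

\title{\bf A short proof of the sharp asymptotic bound\\ for odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Wu showed that, for fixed $m\geq 3$, the largest number of cycles of length $2m+1$ in a planar graph on $n$ vertices is
$$2m\left(\frac{n}{m}\right)^m+O_m\!\left(n^{m-1/5}\right).$$
They deduced this from their main theorem, a sharp inequality for weighted cycles and paths proposed by Heath, Martin, and Wells. We give a short, self-contained proof of that theorem, including its equality statement. The proof grows a random path at both ends and applies the arithmetic--geometric mean inequality.
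\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $P_k$ for the $k$-vertex path and $C_k$ for the $k$-vertex cycle. A \emph{copy} of $H$ in $G$ is a subgraph of $G$ isomorphic to $H$. The number of copies is denoted by $\mathbf N(G,H)$, and its largest value over planar graphs $G$ on $n$ vertices by $\NP(n,H)$.

The first results on $\NP(n,H)$ are due to Hakimi and Schmeichel \cite{HS}, who found its exact value for $C_3$ and $C_4$. The case of $C_5$ was settled by Gy\H{o}ri, Paulos, Salia, Tompkins, and Zamora \cite{GPSTZ}. Cox and Martin \cite{CM} turned the asymptotic problem for even cycles into a question about edge weights on complete graphs. Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu \cite{Lv} answered that question and obtained $\NP(n,C_{2m})=(n/m)^m+o(n^m)$ for all $m\geq 3$.

Longer odd cycles were studied by Heath, Martin, and Wells \cite{HMW}. They replaced each edge $xy$ of $C_m$ by a path on about $n/m$ new vertices, all joined to $x$ and $y$, to show that
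\begin{equation}\label{eq:lower}
  \NP(n,C_{2m+1})\geq 2m\left(\frac{n}{m}\right)^m-O_m(n^{m-1})
\end{equation}
for $m\geq 3$. Their upper bound is stated in terms of edge weights. For a complete graph $K$, let $\Delta^K$ consist of all functions $\mu:E(K)\to[0,1]$ whose values sum to $1$. We call $\mu(e)$ the \emph{weight} of $e$, and put
\[\mu(H')\defeq\prod_{e\in E(H')}\mu(e)\quad\text{for }H'\subseteq K,
\qquad
\beta(\mu;H)\defeq\sum_{H'\subseteq K,\ H'\cong H}\mu(H').\]

\begin{lem}[Heath, Martin, and Wells~\cite{HMW}]\label{lem:reduction}
Let $m\geq 3$, and let $G$ be a planar graph on $n$ vertices. Then, for some complete graph $K$ and some $\mu\in\Delta^K$,
\[\mathbf N(G,C_{2m+1})\leq\bigl(2m\,\beta(\mu;C_m)+\beta(\mu;P_{m+1})\bigr)n^m+O_m\!\left(n^{m-1/5}\right).\]
\end{lem}

They found the maximum of the coefficient of $n^m$ when $m\in\{3,4\}$, and predicted it in general.

\begin{conj}[Heath, Martin, and Wells~\cite{HMW}]\label{conj:HMW}
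If $m\geq 3$, $K$ is a complete graph, and $\mu\in\Delta^K$, then
\begin{equation}\label{eq:weak}
  2m\,\beta(\mu;C_m)+\beta(\mu;P_{m+1})\leq\frac{2}{m^{m-1}},
\end{equation}
with equality exactly when $\mu$ is uniform on the edges of a copy of $C_m$.
\end{conj}

Liu and Wu \cite{LW} confirmed the conjecture in the following stronger form, which had also been suggested in \cite{HMW}.

\begin{thm}[Liu and Wu~\cite{LW}]\label{thm:weighted}
If $m\geq 3$, $K$ is a complete graph, and $\mu\in\Delta^K$, then
\begin{equation}\label{eq:strong}
  2m\,\beta(\mu;C_m)+2\,\beta(\mu;P_{m+1})\leq\frac{2}{m^{m-1}}.
\end{equation}
Furthermore, \eqref{eq:weak} is an equality exactly when $\mu$ is uniform on the edges of a copy of $C_m$.
\end{thm}

In view of \eqref{eq:lower} and Lemma~\ref{lem:reduction}, this solves the planar problem asymptotically.

\begin{cor}[Liu and Wu~\cite{LW}]
If $m\geq 3$ is fixed, then
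\[\NP(n,C_{2m+1})=2m\left(\frac{n}{m}\right)^m+O_m\!\left(n^{m-1/5}\right).\]
\end{cor}

The proof in \cite{LW} passes to a maximizing measure and uses an optimality identity from \cite{HMW} to restrict attention to a heaviest edge. It then estimates three kinds of rooted path sums by two inductions and a one-variable maximization. The equality statement is derived from the weighted cycle theorem of \cite{Lv}.

In this paper, we prove Theorem~\ref{thm:weighted} by a direct averaging argument that applies to every $\mu$. It needs no maximizing measure, no inductive estimates, and no result from the papers above. We grow a random path on $m$ vertices, favoring one end by a uniformly random bias. When the growth is undone, the last remaining vertex is uniformly distributed along the path, and this is what gives the sharp constant.

Several of the ingredients have precedents. Weighted paths are bounded by applying the arithmetic--geometric mean (AM--GM) inequality to the weights available at successive steps in \cite{CAS,Lv,LW}. Liu and Wu also extend an edge in both directions and compare a cycle with the paths left by deleting one of its edges, and our discussion of equality begins as theirs does. Counting paths by random growth is the method of Rosenbluth and Rosenbluth \cite{RR}, and Rechnitzer and Janse van Rensburg \cite{RJ} combine it with deletion moves. The fact that a coin with a uniformly random bias gives a uniformly distributed number of heads goes back to Bayes \cite{Bayes}.

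\section{Preliminaries}

Fix $m\geq 3$, a complete graph $K$, and $\mu\in\Delta^K$. An \emph{oriented path} is a sequence $Q=v_1\cdots v_k$ of $k\geq 1$ distinct vertices of $K$, and $\mu(Q)$ is the product of the weights of its edges. Let $\cQ$ be the set of oriented paths on $m$ vertices. The weights available for extending $Q$ to the left and to the right are
\[L(Q)\defeq\sum_{u\notin V(Q)}\mu(uv_1)
\qquad\text{and}\qquad
R(Q)\defeq\sum_{u\notin V(Q)}\mu(v_ku).\]
Let $T(Q)$ be the total weight of the edges with at least one end in $V(Q)$, and let $I(Q)$ be the total weight of those with both ends in $V(Q)$. Thus $T(Q)\leq 1$, and for a single vertex $v$, the number $T(v)$ is its weighted degree. For $P\in\cQ$, put
\[h(P)\defeq\frac{L(P)+R(P)}{2}+\frac{I(P)}{m}.\]

We \emph{trim} a path $P\in\cQ$ at random as follows. Choose $p$ uniformly from $(0,1)$. Keeping this $p$, repeatedly delete the first vertex with probability $p$ and the last vertex otherwise, independently at each step, until one vertex remains. This gives oriented paths $P=Q_m,Q_{m-1},\ldots,Q_1$, where $Q_k$ has $k$ vertices. We write $\E_P$ for the expectation over both $p$ and the deletions, and set
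\begin{equation}\label{eq:z}
  z_k\defeq p\,L(Q_k)+(1-p)\,R(Q_k).
\end{equation}
If $\mu(P)>0$, then $z_k>0$ for $k<m$, because an edge of $P$ extends $Q_k$ to $Q_{k+1}$.

\section{Proof of Theorem~\ref{thm:weighted}}

We use three short lemmas. The first bounds the left-hand side of \eqref{eq:strong} by a single sum over $\cQ$.

\begin{lem}\label{lem:count}
We have
\[2m\,\beta(\mu;C_m)+2\,\beta(\mu;P_{m+1})\leq\sum_{P\in\cQ}\mu(P)h(P).\]
If equality holds and $C$ is a copy of $C_m$ with $\mu(C)>0$, then the edges of $C$ have equal weights and its chords have weight $0$.
\end{lem}

\begin{proof}
Every copy of $P_{m+1}$ has two orientations, so
\[\sum_{P\in\cQ}\mu(P)L(P)=\sum_{P\in\cQ}\mu(P)R(P)=2\,\beta(\mu;P_{m+1}).\]
Now group the paths in $\cQ$ by the cycle $C$ obtained on joining their two ends. The group of $C$ consists of both orientations of each path $C-e$ with $e\in E(C)$. If the edges of $C$ have weights $c_1,\ldots,c_m$, then $I(P)\geq\sum_i c_i$ throughout this group. Its contribution to $\sum_P\mu(P)I(P)/m$ is therefore at least
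\[\frac{2}{m}\biggl(\sum_{i=1}^m c_i\biggr)\biggl(\sum_{i=1}^m\prod_{j\neq i}c_j\biggr)
\geq\frac{2}{m}\cdot m\,\mu(C)^{1/m}\cdot m\,\mu(C)^{(m-1)/m}=2m\,\mu(C),\]
by AM--GM. Summing over $C$ proves the inequality. If $\mu(C)>0$, equality requires $I(P)=\sum_i c_i$ and $c_1=\cdots=c_m$.
\end{proof}

The next two lemmas concern the sum and the product of $z_2,\ldots,z_{m-1}$.

\begin{lem}\label{lem:sum}
For every $P\in\cQ$,
\[h(P)+\E_P[z_2+\cdots+z_{m-1}]=\frac{m-1}{m}\,T(P).\]
\end{lem}

\begin{proof}
For $k\geq 2$, deleting the first vertex of $Q_k$ lowers $T$ by $L(Q_k)$, and deleting the last lowers it by $R(Q_k)$. Given $p$ and $Q_k$, the expected decrease is thus $z_k$. Adding these decreases gives
\begin{equation}\label{eq:telescope}
  \E_P[z_2+\cdots+z_m]=T(P)-\E_P[T(Q_1)].
\end{equation}
Write $P=v_1\cdots v_m$. The remaining vertex $Q_1$ is $v_{j+1}$ when exactly $j$ deletions are made on the left, which has probability
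\[\int_0^1\binom{m-1}{j}p^j(1-p)^{m-1-j}\,dp=\frac1m\qquad(0\leq j\leq m-1).\]
Hence $\E_P[T(Q_1)]=\frac1m\sum_i T(v_i)=\bigl(T(P)+I(P)\bigr)/m$. Also $\E_P[z_m]=\bigl(L(P)+R(P)\bigr)/2$, since $p$ has mean $1/2$. Substituting both values into \eqref{eq:telescope} proves the lemma.
\end{proof}

\begin{lem}\label{lem:product}
We have
\[\sum_{P\in\cQ,\ \mu(P)>0}\mu(P)\,\E_P\!\left[\frac{1}{z_2\cdots z_{m-1}}\right]\leq 2.\]
\end{lem}

\begin{proof}
Fix $p\in(0,1)$ and grow a random oriented path. Start with the oriented edge $Q_2=xy$ with probability $\mu(xy)/2$. Given $Q_k=v_1\cdots v_k$ with $k<m$, define $z_k$ by \eqref{eq:z}, and stop if $z_k=0$. Otherwise form $Q_{k+1}$ by adding one vertex: each $u\notin V(Q_k)$ is added on the left with probability $p\,\mu(uv_1)/z_k$, and on the right with probability $(1-p)\,\mu(v_ku)/z_k$.

Let $P\in\cQ$ with $\mu(P)>0$. A given sequence $Q_2,\ldots,Q_m=P$ with $a$ additions on the left and $b$ on the right occurs with probability
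\[\frac{\mu(P)}{2}\cdot\frac{p^a(1-p)^b}{z_2\cdots z_{m-1}}.\]
Here $p^a(1-p)^b$ is the probability, given $p$, that trimming $P$ produces the same sequence in reverse. So the growth ends at $P$ with probability
\[\frac{\mu(P)}{2}\,\E_P\!\left[\frac{1}{z_2\cdots z_{m-1}}\,\middle|\,p\right].\]
The sum of these probabilities over $P$ is at most $1$. Integrating over $p$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weighted}}]
Let $P\in\cQ$ with $\mu(P)>0$, and trim it. The $m$ numbers
\[z_2,\ \ldots,\ z_{m-1},\qquad h(P),\qquad 1-h(P)-(z_2+\cdots+z_{m-1})\]
sum to $1$, and only the last can be negative. Their product is at most $m^{-m}$: this is trivial if the last is negative, and is AM--GM otherwise. Divide by $z_2\cdots z_{m-1}$ and take expectations. Using $T(P)\leq 1$ and Lemma~\ref{lem:sum}, we get
\begin{equation}\label{eq:pointwise}
  \frac{h(P)}{m}\leq h(P)\left(1-\frac{m-1}{m}\,T(P)\right)
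  \leq\frac{1}{m^m}\,\E_P\!\left[\frac{1}{z_2\cdots z_{m-1}}\right].
\end{equation}
Multiply by $m\,\mu(P)$ and sum over $P$. By Lemmas~\ref{lem:count} and~\ref{lem:product},
\begin{equation}\label{eq:final}
  2m\,\beta(\mu;C_m)+2\,\beta(\mu;P_{m+1})\leq\sum_{P\in\cQ}\mu(P)h(P)\leq\frac{2}{m^{m-1}},
\end{equation}
which is \eqref{eq:strong}.

Suppose now that \eqref{eq:weak} is an equality. Then $\beta(\mu;P_{m+1})=0$, both inequalities in \eqref{eq:final} are tight, and some copy $C$ of $C_m$ has $\mu(C)>0$. Delete an edge of $C$ and orient the result to obtain $P\in\cQ$. Since $\mu(P)h(P)>0$, tightness in \eqref{eq:pointwise} forces $T(P)=1$, so every edge of positive weight meets $C$. No such edge has exactly one end on $C$, since together with $m-1$ edges of $C$ it would make $\beta(\mu;P_{m+1})$ positive. By Lemma~\ref{lem:count}, the chords of $C$ have weight $0$ and its edges have equal weights. Hence $\mu$ is uniform on $E(C)$.

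In the other direction, the uniform measure on a copy of $C_m$ has $\beta(\mu;C_m)=m^{-m}$ and $\beta(\mu;P_{m+1})=0$, and so attains the bound in \eqref{eq:weak}.
\end{proof}

\end{document}
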